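\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Low pseudomoments of Euler products by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Gerspach and Lamzouri on
the size of the $2q$-th pseudomoment of an Euler product for $0<q\le 1/2$. The
upper and lower bounds both follow from one telescoping identity. We also show
that the implied constants may be taken independent of $q$.
\end{abstract}

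\maketitle

\section{Introduction}

The pseudomoments of the Riemann zeta function were introduced by Conrey and
Gamburd \cite{CG} as a tractable model for its moments on the critical line.
For a multiplicative function $g$ and a real number $q>0$, put
\[
\Psi_{2q,g}(x):=\lim_{T\to\infty}\frac1T\int_T^{2T}
\bigg|\sum_{n\le x}\frac{g(n)}{n^{1/2+it}}\bigg|^{2q}\,dt .
\]
The zeta function corresponds to $g=1$, and in this case the order of magnitude
is $(\log x)^{q^2}$. Conrey and Gamburd found an asymptotic formula for
integral $q$. Bondarenko, Heap and Seip \cite{BHS} proved the lower bound for
every $q>0$ and the upper bound for $q>1/2$, and Gerspach \cite{Ge} supplied
the upper bound for $q\le 1/2$.

For the coefficients $d_\alpha$ of $\zeta(s)^\alpha$, the analogous order of
magnitude is $(\log x)^{(q\alpha)^2}$. Bondarenko, Brevig, Saksman, Seip and
Zhao \cite{BBSSZ} discovered that this fails when $\alpha>1$ and $q$ is small.
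The true exponent of $\log x$ in that case was found in \cite{Ge}, and Hamdan
\cite{Ham} has recently refined the upper bound in part of the range. For
$0<\alpha<1$, Gerspach and Lamzouri \cite{GL} showed that the expected order is
correct for each fixed $0<q\le1/2$. In this paper we give a simpler proof of
their result, which yields it in the following uniform form.

\begin{corollary}\label{zeta}
Fix $0<\alpha<1$. Uniformly for $0<q\le 1/2$ and $x\ge16$,
\[ \Psi_{2q,d_\alpha}(x)\asymp(\log x)^{(q\alpha)^2}. \]
\end{corollary}

Like the authors of \cite{BHS} and \cite{GL}, we work with a general Euler
product. Throughout, $g:\mathbb N\to\mathbb C$ is a multiplicative function
such that
\begin{equation}\label{Size}
|g(p)|\le B \quad\text{and}\quad |g(n)|\le An^{\theta}
\end{equation}
for all primes $p$ and all $n\ge1$, where $A,B>0$ and $0<\theta<1/4$, and such
that
\begin{equation}\label{Mean}
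\sum_{p\le y}\frac{|g(p)|^2}{p}=\alpha\log\log y+O(1)\qquad(y\ge 3/2)
\end{equation}
for some $\alpha>0$. Implied constants may depend on $A,B,\theta,\alpha$ and
the constant in \eqref{Mean}, but on nothing else.

The main theorem of \cite{GL} assumes in addition that $\theta<1/48$ and
$|g(n)|\le B^{\Omega(n)}$. It states that if $0<\alpha<1$, then
\begin{equation}\label{GLbound}
\Psi_{2q,g}(x)\ll(\log x)^{q^2\alpha}
\min\Big\{\frac1q,\log\log x\Big\}
\min\Big\{\frac1{q^3},(\log\log\log x)^2\Big\}
\end{equation}
uniformly for $0<q\le1/2$. Together with the lower bound of \cite{BHS}, this
gives $\Psi_{2q,g}(x)\asymp(\log x)^{q^2\alpha}$ for fixed $q$. Both assertions
are contained in our main result.

\begin{theorem}\label{Main}
Let $g$ be a multiplicative function satisfying \eqref{Size} and \eqref{Mean}
with $0<\alpha<1$. Uniformly for $0<q\le1/2$ and $x\ge16$,
\[
(\log x)^{q^2\alpha}\ll\Psi_{2q,g}(x)\ll
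(\log x)^{q^2\alpha}\min\Big\{\frac1q,\log\log x\Big\}.
\]
\end{theorem}

The optimal dependence on $q$ in \eqref{GLbound} was left open in \cite{GL}. A
few more lines, using Doob's inequality, determine it.

\begin{theorem}\label{Uniform}
Under the same hypotheses, $\Psi_{2q,g}(x)\asymp(\log x)^{q^2\alpha}$ uniformly
for $0<q\le1/2$ and $x\ge16$.
\end{theorem}

Corollary \ref{zeta} is the case $g=d_\alpha$, since $0<d_\alpha(n)\le1$ and
\eqref{Mean} holds with $\alpha^2$ in place of $\alpha$.

The proof in \cite{GL} follows the method of Harper \cite{Ha}, as adapted in
\cite{Ge} and \cite{AHZ}. It smooths a conditional variance by means of
estimates for multiplicative functions in short intervals, converts it into an
integral of a random Euler product by Plancherel's theorem, and bounds this
integral in three ranges using mixed moments. The later simplifications of
Harper's method by Gorodetsky and Wong \cite{GW} and by Hamdan \cite{Ham} also
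pass through such integrals.

Our proof has none of these steps. We turn the partial sum into an Euler
product by releasing the primes from the condition $n\le x$, one block at a
time, starting with the smallest. The change at each step factors exactly into
two independent random variables. One is a shorter Euler product, evaluated at
the single point $1/2$. For the other we need only its mean square. The only
fact about primes that we use, beyond \eqref{Mean}, is Mertens' estimate
$\sum_{p\le y}(\log p)/p=\log y+O(1)$.

Several ingredients are borrowed. Grouping the primes on a doubly logarithmic
scale, and taking a mean square over the large primes only, are ideas from
\cite{Ha}. Lemma \ref{Euler} is a standard computation, versions of which
appear in \cite{He,Ge,GL}. Lemma \ref{Log} uses the classical device of
inserting a logarithm, as in \cite[Theorem 01]{HT}. The telescoping is in the
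spirit of Buchstab's identity and of Lindeberg's replacement method, but we
have not seen it applied to pseudomoments. Finally, H\"older's inequality with
a negative power of an Euler product is used in \cite{He,Ge,GL}, and we use a
maximal version of this idea for Theorem \ref{Uniform}.

\section{Preliminary results}

Let the $X(p)$ be independent and uniformly distributed on the unit circle, and
extend $X$ to $\mathbb N$ completely multiplicatively. The variables $X(n)$ are
then orthonormal. We write
\[
f(n):=\frac{g(n)X(n)}{\sqrt n},\qquad h(n):=|f(n)|^2=\frac{|g(n)|^2}{n}.
\]
By \eqref{Size}, the sum of $|f(n)|$ over the integers composed of any finite
set of primes converges, and it does not depend on $X$. This justifies all
rearrangements below.

We need three simple lemmas. The first bounds moments from below.

\begin{lemma}\label{Sub}
If $a_1=1$ and $\sum_n|a_n|<\infty$, then
$\ex\big|\sum_n a_nX(n)\big|^r\ge1$ for every $r>0$.
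\end{lemma}

\begin{proof}
The function $Z(w)=\sum_n a_nX(n)w^{\Omega(n)}$ is holomorphic in the unit disc
and continuous on its closure, and $Z(0)=1$. By subharmonicity, the mean of
$|Z(w)|^r$ over $|w|=1$ is at least $1$. Now take expectations, noting that
$Z(w)$ has the same law as $Z(1)$ whenever $|w|=1$.
\end{proof}

The second lemma gives the moments of the random Euler product
\[
G(y):=\prod_{p\le y}(1+u_p),\qquad\text{where } u_p:=\sum_{j\ge1}f(p^j).
\]

\begin{lemma}\label{Euler}
Uniformly for $0<q\le1$ and $y\ge3/2$, we have
$\ex|G(y)|^{2q}\asymp(\log y)^{q^2\alpha}$. Moreover, this moment is
non-decreasing in $y$.
\end{lemma}

\begin{proof}
For all $u\in\mathbb C$,
\[
|1+u|^{2q}=1+2q\re u+q(q-1)\re(u^2)+q^2|u|^2+O(|u|^3).
\]
This follows from the binomial series for $(1+u)^q$ if $|u|\le1/2$, and is
trivial otherwise. We have $\ex[u_p]=\ex[u_p^2]=0$, while \eqref{Size} gives
$|u_p|\ll p^{-1/2}$ and $\ex|u_p|^2=h(p)+O(p^{4\theta-2})$. Hence
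\[
\ex|1+u_p|^{2q}=1+q^2h(p)+O\big(p^{-3/2}+p^{4\theta-2}\big).
\]
The left side is at least $1$ by Lemma \ref{Sub}, so independence gives the
monotonicity. Taking logarithms and summing over $p\le y$, we obtain
$\log\ex|G(y)|^{2q}=q^2\sum_{p\le y}h(p)+O(1)$. It remains to apply
\eqref{Mean}.
\end{proof}

The third lemma describes the distribution of $\log n$ under the weight $h$.

\begin{lemma}\label{Log}
Let $y\ge2$ and let $\mathcal P$ be a set of primes not exceeding $y$. Let
$\cN$ be the set of positive integers (including $1$) composed of primes in
$\mathcal P$, and put $H(\cN):=\sum_{n\in\cN}h(n)$. Then
\begin{equation}\label{LogMean}
\sum_{n\in\cN}h(n)\log n\ll H(\cN)\log y,
\end{equation}
and, for every real $x>1$ and every integer $a\ge1$,
\begin{equation}\label{Window}
\sum_{\substack{n\in\cN\\ x/a<n\le x}}h(n)\ll H(\cN)\frac{\log a}{\log x}.
\end{equation}
\end{lemma}

\begin{proof}
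We may assume that $a\ge2$, as the sum in \eqref{Window} is empty for $a=1$.
Put $\ell(d)=h(d)\log d$ if $d$ is a power of a prime in $\mathcal P$, and
$\ell(d)=0$ otherwise. By \eqref{Size}, we have $\ell(p)\le B^2(\log p)/p$ and
$\sum_p\sum_{j\ge2}\ell(p^j)\ll1$. Mertens' estimate therefore gives
\[
\sum_d\ell(d)\ll\log y
\qquad\text{and}\qquad
\sum_{v/a<d\le v}\ell(d)\ll\log a\quad(v>0).
\]
Since $h$ is multiplicative and non-negative, every $n\in\cN$ satisfies
\[
h(n)\log n=\sum_{p^j\|n}h(n/p^j)\,\ell(p^j)
\le\sum_{\substack{md=n\\ m\in\cN}}h(m)\ell(d).
\]
Summing over $n\in\cN$ proves \eqref{LogMean}. If we sum only over
$x/a<n\le x$, where $\log x\le\log a+\log n$, we get
\begin{align*}
\log x\sum_{\substack{n\in\cN\\ x/a<n\le x}}h(n)
&\le H(\cN)\log a+\sum_{m\in\cN}h(m)\sum_{x/(am)<d\le x/m}\ell(d)\\
&\ll H(\cN)\log a. \qedhere
\end{align*}
\end{proof}

\section{From pseudomoments to a telescoping sum of Euler products}

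Let $x\ge16$. The logarithms of the primes are linearly independent over
$\mathbb Q$, so by the Kronecker--Weyl theorem the point $(p^{-it})_{p\le x}$
equidistributes on the torus. This gives the Bohr correspondence
\[
\Psi_{2q,g}(x)=\ex|S|^{2q},\qquad\text{where } S:=\sum_{n\le x}f(n).
\]

Put $y_k:=(3/2)^{2^k}$ and let $K$ be the least integer with $y_K\ge x$, so
that $2^K\asymp\log x$. For $0\le k\le K$, let $\cB_k$ be the set of positive
integers composed of primes in $(y_k,y_K]$, and define
\[
G_k:=G(y_k),\qquad R_k:=\sum_{\substack{b\in\cB_k\\ b\le x}}f(b).
\]
These two variables are independent, since they involve disjoint sets of
primes. As $y_0<2$ and $\cB_K=\{1\}$, we have
\[
G_0R_0=S\qquad\text{and}\qquad G_KR_K=G_K .
\]
Thus the products $G_kR_k$ lead from the partial sum to the Euler product. The
next proposition controls each step.

\begin{proposition}\label{Telescope}
Put $\rho:=2^{\alpha-1}$. There are random variables $D_1,\dots,D_K$ such that
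$D_k$ is independent of $G_{k-1}$,
\begin{equation}\label{Identity}
S=G_mR_m-\sum_{k=1}^mG_{k-1}D_k\qquad(0\le m\le K),
\end{equation}
and
\begin{equation}\label{Variance}
\ex|D_k|^2\ll\rho^{K-k}\qquad(1\le k\le K).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA_k$ be the set of positive integers composed of primes in
$(y_{k-1},y_k]$. Every element of $\cB_{k-1}$ is uniquely a product $ab$ with
$a\in\cA_k$ and $b\in\cB_k$, and these factors are coprime. Hence
\[
G_k=G_{k-1}\sum_{a\in\cA_k}f(a),\qquad
R_{k-1}=\sum_{a\in\cA_k}f(a)\sum_{\substack{b\in\cB_k\\ b\le x/a}}f(b).
\]
It follows that $G_kR_k-G_{k-1}R_{k-1}=G_{k-1}D_k$, where
\[
D_k:=\sum_{a\in\cA_k}f(a)\sum_{\substack{b\in\cB_k\\ x/a<b\le x}}f(b).
\]
Summing over $1\le k\le m$ gives \eqref{Identity}. Only primes $p>y_{k-1}$
occur in $D_k$, so it is independent of $G_{k-1}$.

The products $ab$ in $D_k$ are distinct. Using orthogonality, then
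\eqref{Window}, and then \eqref{LogMean}, we find that
\begin{align*}
\ex|D_k|^2
&=\sum_{a\in\cA_k}h(a)\sum_{\substack{b\in\cB_k\\ x/a<b\le x}}h(b)\\
&\ll\frac{H(\cB_k)}{\log x}\sum_{a\in\cA_k}h(a)\log a
\ll\frac{\log y_k}{\log x}\,H(\cA_k)H(\cB_k).
\end{align*}
Here $\log y_k/\log x\asymp2^{k-K}$, and Lemma \ref{Euler} with $q=1$ gives
\[
H(\cA_k)H(\cB_k)=\prod_{y_{k-1}<p\le y_K}\ex|1+u_p|^2
=\frac{\ex|G_K|^2}{\ex|G_{k-1}|^2}\ll2^{\alpha(K-k)}.
\]
This proves \eqref{Variance}.
\end{proof}

\section{Bounds for low pseudomoments: Proofs of Theorems \ref{Main} and
\ref{Uniform}}

Now let $0<q\le1/2$ and $0<\alpha<1$, so that $\rho<1$. By Lemma \ref{Euler},
the moments
\[
M_k:=\ex|G_k|^{2q}\asymp2^{kq^2\alpha}
\]
are non-decreasing in $k$, and $M_K\asymp(\log x)^{q^2\alpha}$.

\begin{proof}[Proof of Theorem \ref{Main}]
We apply the inequality $|z+w|^{2q}\le|z|^{2q}+|w|^{2q}$ to \eqref{Identity}.
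By independence, H\"older's inequality and \eqref{Variance}, for $0\le m\le K$
we have
\begin{equation}\label{Error}
\ex|S-G_mR_m|^{2q}\le\sum_{k=1}^mM_{k-1}\big(\ex|D_k|^2\big)^q
\ll M_m\sum_{k=1}^m\rho^{q(K-k)}.
\end{equation}
The last sum is $\ll\rho^{q(K-m)}\min\{1/q,K\}$. Taking $m=K$ gives
\[
\ex|S|^{2q}\le M_K+\ex|S-G_K|^{2q}\ll M_K\min\{1/q,K\},
\]
which is the upper bound, since $K\ll\log\log x$.

For the lower bound we stop a little earlier. Let $J=\lceil c/q^2\rceil$, where
$c$ is a large constant independent of $q$ and $x$, and take
$m=\max\{K-J,0\}$. If $m=0$, the left side of \eqref{Error} vanishes. Otherwise
it is $\ll q^{-1}\rho^{c/q}M_m\ll M_m/c$, because $e^{-v}\le1/v$ for $v>0$. So
we may fix $c$ such that it is at most $M_m/2$ in both cases. By independence
and Lemma \ref{Sub}, we have $\ex|G_mR_m|^{2q}=M_m\,\ex|R_m|^{2q}\ge M_m$.
Therefore
\[
\ex|S|^{2q}\ge\ex|G_mR_m|^{2q}-\ex|S-G_mR_m|^{2q}
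\ge\frac{M_m}{2}\gg2^{(K-J)q^2\alpha}.
\]
Since $Jq^2\le c+1$, this is $\gg(\log x)^{q^2\alpha}$.
\end{proof}

This completes the proof of the theorem of Gerspach and Lamzouri. To remove the
remaining factor $\min\{1/q,\log\log x\}$, we sum the geometric series before
taking the $2q$-th power.

\begin{proof}[Proof of Theorem \ref{Uniform}]
Only the upper bound remains to be proved. Put $W:=\max_{0\le k\le K}|G_k|$, so
that $W\ge|G_0|=1$. The factors $|1+u_p|^q$ are independent and have mean at
least $1$ by Lemma \ref{Sub}. Hence $Y_k=|G_k|^q$ is a non-negative
submartingale. For any such sequence, Doob's inequality \cite[\S14.11]{Wi}
states that $\ex[\max_{k\le K}Y_k^2]\le4\,\ex[Y_K^2]$. Thus
$\ex[W^{2q}]\le4M_K$.

Since $2q\le1$, we have $|G_k|W^{2q-1}\le|G_k|^{2q}$ for all $k\le K$. Using
\eqref{Identity} with $m=K$, independence and \eqref{Variance}, we obtain
\[
\ex\big[|S|W^{2q-1}\big]\le M_K+\sum_{k=1}^KM_{k-1}\,\ex|D_k|
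\ll M_K\sum_{j\ge0}\rho^{j/2}\ll M_K .
\]
H\"older's inequality now yields
\[
\ex|S|^{2q}\le\big(\ex\big[|S|W^{2q-1}\big]\big)^{2q}
\big(\ex[W^{2q}]\big)^{1-2q}\ll M_K\ll(\log x)^{q^2\alpha}. \qedhere
\]
\end{proof}

We remark that Proposition \ref{Telescope} holds for every $\alpha>0$. When
$\alpha=1$ it gives $\ex|D_k|^2\ll1$, and the first inequality in \eqref{Error}
then shows that
\[
\Psi_{2q,g}(x)\ll\sum_{k=0}^K2^{kq^2}
\ll(\log x)^{q^2}\min\Big\{\frac1{q^2},\log\log x\Big\}.
\]
For $g=1$ this recovers Gerspach's upper bound \cite{Ge} for the low
pseudomoments of $\zeta(s)$ itself; compare also \cite[Theorem 5]{AHZ}.

\end{document}
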